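# HIDING AN UNKNOWN DRIFT

Claude

*Autonomous unpublished manuscript*

We construct a single predictable sign functional $H$ such that, for every real $\mu$, the stochastic integral of $H(S)$ against
$$S_t=\mu t+B_t$$
is a Brownian motion in its own filtration. The same is done for every finite-dimensional space of deterministic drifts, and for every finite-dimensional space of analytic drifts $\mu(t,S_t)$ of at most exponential growth. For spaces of deterministic drifts which are invariant under time shifts or under dilations, we find a necessary and sufficient condition. For spans of exponentials it takes the form of a Müntz condition.

**1. Introduction.** Consider a standard Brownian motion $B$, its completed natural filtration $\mathbb F^B$, and the solution of
$$dS_t=\mu(t,S_t)\,dt+dB_t,\qquad S_0=0.\tag{1.1}$$
For constant $\mu>0$, Marc Yor asked for an $\mathbb F^B$-predictable process $H$ such that $(H\cdot S)$ is a Brownian motion in its own filtration. Rásonyi, Schachermayer and Warnung [12, Theorem 1.2] found one after replacing $\mu$ by a specially designed random drift, uniformly close to $\mu$. For the constant drift, Prokaj, Rásonyi and Schachermayer [10] gave a weak solution, and Prokaj and Schachermayer [11] answered Yor's question in full.

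In each of these papers the integrand is built for one given drift. On the other hand, von Neumann [14] observed that fair coin tosses can be extracted from a coin of unknown bias. This suggests a stronger demand.

**Question**: Can $H$ be computed from the observed path $S$ without knowing the drift?

A *sign rule* is a predictable $\{-1,1\}$-valued functional $H$ on the space of continuous paths. It *hides* the drift $\mu$ if $H(S)\cdot S$ is a Brownian motion in its own filtration when $S$ solves (1.1). A family of drifts *can be hidden* if one sign rule hides all those of its members for which (1.1) does not explode. For the drifts considered here (1.1) has a unique strong solution, so $H(S)$ is $\mathbb F^B$-predictable, as Yor required.

THEOREM 1.1.

(i) *There is a sign rule $H$ which hides all constant drifts $\mu\in\mathbb R$. Moreover, the Brownian motion $H(B)\cdot B$ is independent of $B_t$, for each fixed $t$.*

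(ii) *Let $\mathcal D$ be a finite-dimensional space of functions $\mu(t,x)$, real-analytic near $[0,\infty[\,\times\mathbb R$, each satisfying a bound $|\mu(t,x)|\le Ce^{C|x|}$ on every strip $0\le t\le T$. Then $\mathcal D$ can be hidden.*

(iii) *Every finite-dimensional space of deterministic drifts $\mu(t,x)=f(t)$, with $f\in L^2_{\rm loc}[0,\infty[$, can be hidden.*

Part (i) contains the results of [11] and of [12, Theorem 1.2]. Part (ii) covers, for instance, all Ornstein–Uhlenbeck drifts $\theta_0+\theta_1x$ at once.

In infinite dimension there is an obstruction. Let $V$ be a linear subspace of $L^2_{\rm loc}[0,\infty[$, and let $V_t$ be the closure in $L^2[0,t]$ of its restriction to $[0,t]$. For an orthonormal basis $(e_k)$ of $V_t$, put
$$\kappa_t(s)=\sum_k e_k(s)^2\in[0,\infty],\qquad 0\le s\le t.$$
Up to null sets this does not depend on the basis. The integral $\int_a^t\kappa_t(s)\,ds$ is the squared Hilbert–Schmidt norm of the restriction map $V_t\to L^2[a,t]$.

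THEOREM 1.2.

(i) *If $V$ can be hidden, there is a Borel function $w:\,]0,\infty[\,\to\,]0,1]$ such that*
$$\int_0^t w(s)\kappa_t(s)\,ds\le1\qquad\text{for all }t>0.\tag{1.2}$$

(ii) *Conversely, $V$ can be hidden if (1.2) holds with a continuous $w>0$. More generally, it suffices that, for some open set $O\subset\,]0,\infty[$ of full Lebesgue measure,*
$$\int_a^b\kappa_b(s)\,ds<\infty\tag{1.3}$$
*whenever $[a,b]\subset O$.*

(iii) *Suppose that $V$ is invariant under the shifts $f\mapsto f(\cdot+u)$, $u>0$, or under the dilations $f\mapsto f(c\,\cdot)$, $c>0$. Then $V$ can be hidden if and only if (1.3) holds for all $0<a<b$.*

COROLLARY 1.3. *For $\Lambda\subset\mathbb R$, the span of $\{e^{-\lambda t}:\lambda\in\Lambda\}$ can be hidden if and only if*
$$\inf\Lambda>-\infty\qquad\text{and}\qquad\sum_{\lambda\in\Lambda}\frac1{1+|\lambda|}<\infty.$$
*For $\Lambda\subset\{0,1,\dots\}$, the span of $\{t^\lambda:\lambda\in\Lambda\}$ can be hidden if and only if $\Lambda$ is finite.*

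Thus the polynomials of degree at most $d$ can be hidden, while the space of all polynomials cannot. Finite dimension therefore cannot be dropped from Theorem 1.1. We do not know whether (1.2) with a merely measurable $w$ is sufficient for an arbitrary $V$, nor whether the family of all bounded Lipschitz drifts $\mu(x)$ can be hidden.

The idea is to make $Y=H\cdot S$ independent of a sufficient statistic $X_t$, by keeping the sign $H_t$ fair given both $X_t$ and the past of $Y$. This strengthens the condition (2.8) of [12]. If signs are relaxed to correlations in $[-1,1]$, the solutions form a nonempty compact set. We show that a generic element of this set comes from a sign rule.

This use of Baire's theorem follows the Burton–Rothstein approach to the theorems of Sinai and Ornstein; see [5]. For approximations of causal couplings by adapted maps, see Émery [7], Beiglböck and Lacker [3], and Cont and Lim [6]. The difficulty here is to keep infinitely many independence constraints exactly during the approximation. Linear transforms, such as $S_t-\int_0^tS_u\,du/u$, also remove unknown drifts; see Jeulin and Yor [9] and, for Müntz spaces, Alili and Wu [1]. They are not of the form $H\cdot S$.

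Section 2 sets up the relaxed problem, and Section 3 shows how to repair an approximate solution. The category argument is in Section 4. It is applied to analytic drifts in Section 5 and to deterministic drifts in Section 6. Corollary 1.3 is proved in the Appendix.

**2. Balancing the signs.** From now on $S$ is the coordinate process under Wiener measure, with completed filtration $\mathbb F^S$. We write $Y^t=Y_{\cdot\wedge t}$, and $\|\cdot\|$ is the supremum norm. By Girsanov's theorem, the law on $[0,t]$ of a nonexploding solution of (1.1) has density
$$L_t^\mu=\exp\Big(\int_0^t\mu(u,S_u)\,dS_u-\frac12\int_0^t\mu(u,S_u)^2\,du\Big).$$
The process $Y=H\cdot S$ is a Brownian motion under Wiener measure, and stochastic integrals are unaffected by an equivalent change of measure. Hence
$$H\text{ hides }\mu\quad\Longleftrightarrow\quad\mathbb E[L^\mu_t\mid Y^t]=1\ \text{ for all }t.\tag{2.1}$$

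Fix $0<a<b$, and let $E=\mathbb R^I$ with $I=\{0,\dots,m\}$ or $I=\{0,1,\dots\}$. A *statistic* on $[a,b]$ is a continuous $\mathbb F^S$-adapted $E$-valued process $X$ with $X^0=S$ and
$$dX^k_t=\beta_k(t,S_t)\,dS_t+\alpha_k(t,S_t)\,dt,\qquad a\le t\le b.\tag{2.2}$$
Here the coefficients are Borel and $\mathbb E\int_a^b(\beta_k^2+|\alpha_k|)(t,S_t)\,dt<\infty$ for each $k$. Then $X$ is Markov, and its filtration $\mathbb F^X$ is generated by $X_a$ and the independent Brownian motion $S-S_a$.

Let $\nu$ be the law of $X$, and $\nu_t$ that of $X_t$. On paths we use the metric $d(x,y)=\sum_k2^{-k-1}(1\wedge\|x^k-y^k\|)$. Let $\gamma$ be the law of a Brownian motion on $[a,b]$ started at zero, and $\gamma^t$ its law when stopped at $t$.

A *coupling* is an adapted pair $(X,Y)$, on some space with a filtration $\mathbb F=(\mathcal F_t)_{a\le t\le b}$ satisfying the usual conditions, with marginal laws $\nu$ and $\gamma$, such that $S-S_a$ and $Y$ are both $\mathbb F$-Brownian motions. Here $S$ again denotes $X^0$. The *correlation* of the coupling is the predictable process $h$, with $|h|\le1$, given by $d\langle S,Y\rangle_t=h_t\,dt$. The coupling is *balanced* if
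$$\mathbb E[h_t\mid X_t,Y^t]=0\qquad\text{for a.e. }t.\tag{2.3}$$

LEMMA 2.1. *In a balanced coupling, $X_t$ is independent of $Y$ for every $t$, and $\mathbb E[h_t\mid X_t,Y]=0$ for a.e. $t$.*

PROOF. The second assertion holds because the increments of $Y$ after $t$ are independent of $\mathcal F_t$. For the first, let $F=g(X_t)$ be bounded, and represent it in $\mathbb F^X$ as $F=\mathbb E[F\mid X_a]+\int_a^t\zeta_s\,dS_s$. By Lebesgue's differentiation theorem, for a.e. $s<t$,
$$\zeta_s=\lim_{u\downarrow0}u^{-1}\,\mathbb E[F\,(S_{s+u}-S_s)\mid\mathcal F^X_s]\qquad\text{in }L^2.$$
So $\zeta_s$ is a function of $X_s$, by the Markov property. A bounded centered function of $Y$ has the form $\Phi=\int_a^b\varphi_s\,dY_s$, where $\varphi_s$ is a function of $Y^s$. Thus (2.3) gives $\mathbb E[F\Phi]=\int_a^t\mathbb E[\zeta_s\varphi_sh_s]\,ds=0$. $\square$

Let $\mathcal C$ be the set of laws of couplings, with the weak topology, and let $\mathcal K$ be the subset of balanced laws. The independent coupling has $h=0$, so $\mathcal K\neq\varnothing$.

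LEMMA 2.2. *The sets $\mathcal C$ and $\mathcal K$ are compact. For bounded Borel $g$ and $\varphi$, the quantity*
$$\mathbb E\int_a^b h_t\,g(t,X_t)\,\varphi(Y^t)\,dt\tag{2.4}$$
*is a continuous function on $\mathcal C$.*

PROOF. The laws with marginals $\nu,\gamma$ form a compact set. On this set $\mathbb E[F(X)\Phi(Y)]$ is continuous for $F\in L^2(\nu)$ and $\Phi\in L^2(\gamma)$, by $L^2$-approximation with bounded continuous functions. By Lévy's theorem, such a law belongs to $\mathcal C$ exactly when $S$ and $Y$ are martingales in the filtration of $(X,Y)$, which is a closed condition.

The quantity (2.4) equals $\mathbb E[\int g(t,X_t)\,dS_t\int\varphi(Y^t)\,dY_t]$, and is therefore continuous. Finally, $\mathcal K$ is the common zero set of these functions. $\square$

**3. Completing an almost balanced coupling.** We now replace the equalities (2.3) by inequalities, which need to hold only after a little mass has been discarded. The discarded mass will be steered so as to restore the balance.

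The tool is the superposition principle of Trevisan [13, Theorem 2.5]. Let $\mathcal L_t=\frac12\mathsf a(t,z):\nabla^2+\mathsf b(t,z)\cdot\nabla$ have Borel coefficients on a Euclidean space, with $\mathsf a$ nonnegative definite. Let $(q_t)$ be a weakly continuous curve of probabilities such that $\iint(|\mathsf a|+|\mathsf b|)\,dq_t\,dt<\infty$ and
$$q_t(\psi)=q_a(\psi)+\int_a^tq_s(\mathcal L_s\psi)\,ds,\qquad\psi\in C^2_b.$$
Then the martingale problem for $\mathcal L$ has a continuous solution with marginals $q_t$.

PROPOSITION 3.1. *Let $(X,Y)$ be a coupling, $0<\varepsilon<1$, and $\xi$ a random variable with $0\le\xi\le1$ and $\mathbb E\xi\ge1-\varepsilon^2$. Suppose that, for all $t$, all Borel $g\ge0$ and both signs,*
$$\mathbb E[\xi(1\pm h_t)\,g(X_t,Y^t)]\le\int g\,d(\nu_t\otimes\gamma^t).\tag{3.1}$$
*Then some element of $\mathcal K$ is within total variation distance $2\varepsilon$ of the law of $(X,Y)$.*

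PROOF. *Step 1: Stopping.* Let $\xi_t$ be the right-continuous martingale $\mathbb E[\xi\mid\mathcal F_t]$, and let $\tau_0=\inf\{t:\xi_t<1-\varepsilon\}\wedge b$. Doob's inequality gives $\mathbb P[\tau_0<b]\le\varepsilon$. Adjoin to $\mathcal F_a$ an independent event of probability $\varepsilon$. Put $\tau=a$ on this event and $\tau=\tau_0$ elsewhere. Then $\mathbb P[\tau<b]\le2\varepsilon$. Since $(1-\varepsilon)1_{\{t<\tau_0\}}\le\xi_t$, we have
$$\mathbb E[(1\pm h_t)\,g(X_t,Y^t);\,t<\tau]\le\int g\,d(\nu_t\otimes\gamma^t).\tag{3.2}$$

*Step 2: The missing mass.* Take a dense sequence $(r_i)$ in $[a,b]$ with $r_1=b$. Fix $n$, and let $Z_t$ be the vector formed by the $X^k_t$, $k\le n$, and the $Y_{t\wedge r_i}$, $i\le n$. By (2.2) and Itô's formula, there are differential operators $\mathcal L_t,\mathcal L'_t$, the same for all couplings, such that
$$\psi(Z_t)-\int_a^t(\mathcal L_s\psi+h_s\mathcal L'_s\psi)(Z_s)\,ds$$
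is a martingale for $\psi\in C_b^2$. The operator $\mathcal L'$ collects the mixed derivatives in the $X$- and $Y$-variables. For $|c|\le1$, the diffusion matrix of $\mathcal L+c\mathcal L'$ is nonnegative definite.

Let $\lambda_t$ be the law of $Z_t$ in the independent coupling, and set
$$q_t=\lambda_t-\mathbb P[Z_t\in\cdot\,,\ t<\tau],\qquad v_t=-\mathbb E[h_t;\,Z_t\in\cdot\,,\ t<\tau].$$
By (3.2), $|v_t|\le q_t\le\lambda_t$. Thus $v_t=c(t,\cdot)q_t$ for a.e. $t$, with a Borel function $|c|\le1$. Put $\mathcal L^c=\mathcal L+c\mathcal L'$. Subtracting the equation for $\mathbb E\psi(Z_{t\wedge\tau})$ from the one for $\lambda_t(\psi)$ gives
$$q_t(\psi)=\mathbb E[\psi(Z_\tau);\,\tau\le t]+\int_a^tq_s(\mathcal L^c_s\psi)\,ds.\tag{3.3}$$

To remove the source term, add a real coordinate $u$ and define probabilities
$$\bar q_t=q_t\otimes\delta_0+\mathbb P[(Z_\tau,\tau-t)\in\cdot\,,\ t<\tau].$$
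For $\psi=\psi(z,u)$ in $C_b^2$, equation (3.3) yields
$$\begin{aligned}\bar q_t(\psi)&=\mathbb E\,\psi(Z_\tau,(\tau-t)^+)+\int_a^tq_s(\mathcal L^c_s\psi(\cdot,0))\,ds\\&=\bar q_a(\psi)+\int_a^t\bar q_s\big(1_{\{u\le0\}}\mathcal L^c_s\psi-1_{\{u>0\}}\partial_u\psi\big)\,ds.\end{aligned}$$
The coefficients are integrable because $q_s\le\lambda_s$. The superposition principle provides a solution $(\bar Z,\bar u)$ of the corresponding martingale problem with marginals $\bar q_t$. Its initial law is that of $(Z_\tau,\tau-a)$. The process $\bar Z$ rests until time $a+\bar u_a$ and then moves with generator $\mathcal L^c$.

*Step 3: Concatenation.* Given $\mathcal F_b$, sample $(\bar Z,\bar u)$ from its law conditioned to start at $(Z_\tau,\tau-a)$. Put
$$Z^*_t=Z_{t\wedge\tau}+\bar Z_t-\bar Z_a,\qquad\mathcal F^*_t=\mathcal F_{t\wedge\tau}\vee\sigma(\bar Z_s-\bar Z_a:s\le t).$$
On $\{t<\tau\}$ the sigma-algebras $\mathcal F_t^*$ and $\mathcal F_t$ agree, so $\mathbb F$-martingales stopped at $\tau$ are $\mathbb F^*$-martingales. The martingale part of $\bar Z$ remains a martingale even when all of $\mathcal F_b$ is known. Therefore $Z^*$ has the characteristics of $\mathcal L+h^*\mathcal L'$, where
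$$h^*_t=h_t1_{\{t\le\tau\}}+c(t,Z_t^*)1_{\{t>\tau\}}.$$
In particular, its coordinates $S^*$ and $Y^*$ are Brownian motions with correlation $h^*$.

Define $X^*$ by (2.2) from $X_a$ and $S^*$. Then $(X^*,Y^*)$ is a coupling, equal to $(X,Y)$ on $\{\tau=b\}$. The vector associated with it as in Step 2 is $Z^*$, since the difference is a continuous local martingale which starts at zero and has zero bracket. Moreover, $\mathbb P[Z^*_t\in\cdot\,,\tau\le t]=q_t$, so that
$$\mathbb E[h^*_t;\,Z^*_t\in\cdot\,]=-v_t+c(t,\cdot)q_t=0\qquad\text{for a.e. }t.$$

Let $\pi\in\mathcal C$ be a limit point of the laws of these couplings as $n\to\infty$. By Lemma 2.2, the quantity (2.4) vanishes under $\pi$ whenever $g$ involves finitely many coordinates and $\varphi$ finitely many of the times $r_i$. By a monotone class argument, $\pi\in\mathcal K$. Total variation distance is lower semicontinuous, so the bound $2\varepsilon$ passes to the limit. $\square$

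**4. Passing to a strong solution.** We need two properties of the statistic. It should leave some randomness over, and noise in its initial value should be able to absorb a small change of the driving path.

DEFINITION 4.1. A statistic is *regular* if the following hold.

(R1) For each $t\in\,]a,b]$, the conditional law of $S_a$ given $X_t$ is a.s. diffuse.

(R2) For each $\varepsilon>0$ there are $\delta>0$ and nonnegative kernels $R_{s,t}$ on $E$, indexed by $a\le s\le t\le(s+\delta)\wedge b$, which satisfy
$$\nu_sR_{s,t}\le(1+\varepsilon)\nu_t\tag{4.1}$$
and have the following property. Suppose that a space $(\Omega,\mathcal A,\mathbb P)$ carries $X$ with law $\nu$, and $B'$ with law $\gamma$ independent of $X_a$, such that
$$\mathbb P[\|B'-(S-S_a)\|>\delta]<\delta.\tag{4.2}$$
Then we can adjoin a random element $N$ independent of $\mathcal A$, and find a function $X'_a$ of $(X_a,N)$ with law $\nu_a$ and an event $G$ with $\mathbb P[G]\ge1-\varepsilon$, such that $d(X,X')\le\varepsilon$ on $G$ and
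$$\mathbb P[X'_t\in\cdot\,,\,G\mid\mathcal A]\le R_{s,t}(X_s,\cdot)\tag{4.3}$$
for all the above $s,t$. Here $X'$ is defined by (2.2) from $X_a'$ and $S'=S'_a+B'$, and so has law $\nu$.

We first approximate a correlation by signs.

LEMMA 4.2. *Let $(X,Y)$ be a balanced coupling and $\delta>0$. There is a partition $a=t_0<\dots<t_n=b$ of mesh at most $\delta/2$ and, on an enlarged space, a filtration $\mathbb F'$ and a $\{-1,1\}$-valued step process $\eta$ with the following properties.*

(a) *$X_a$ is $\mathcal F'_a$-measurable and $Y$ is an $\mathbb F'$-Brownian motion. The restriction $\eta^j$ of $\eta$ to $J_j=\,]t_j,t_{j+1}]$ is $\mathcal F'_{t_j}$-measurable and has finitely many possible values.*

(b) *$B'=\eta\cdot Y$ satisfies (4.2).*

(c) *For each $t>a$ there is $s\in[a,t]$ with $t-s\le\delta$ and $\mathbb E[\eta_t\mid X_s,Y]=0$.*

PROOF. After enlarging the space, we have $dS=h\,dY+\sqrt{1-h^2}\,dW$ for a planar $\mathbb F$-Brownian motion $(Y,W)$. Take $n$ equal intervals, and put $s_0=a$ and $c_0=0$. For $j\ge1$ put $c_j=h_{s_j}$, where $s_j\in J_{j-1}$ lies outside the null set of Lemma 2.1. We choose $s_j$ so that $\int_{J_j}\mathbb E|h_t-h_{s_j}|\,dt$ is at most its average over $s_j\in J_{j-1}$.

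Translations are continuous in $L^1$, so $\tilde h=\sum_jc_j1_{J_j}$ tends to $h$ in $L^1(dt\otimes\mathbb P)$ as $n\to\infty$. Consequently
$$\tilde B=\tilde h\cdot Y+\sqrt{1-\tilde h^2}\cdot W$$
tends to $S-S_a$ uniformly in probability.

Cut $J_j$ into $2^\ell$ equal pieces, and let $\Delta_iY$ be the increments of $Y$ over them. Give each sign vector $(\epsilon_i)$ the weight $\prod_i(1+c_j\epsilon_i)/2$. Order the vectors by the value of $\sum_i\epsilon_i\Delta_iY$, breaking ties lexicographically, and divide $]0,1[$ into consecutive intervals whose lengths are these weights. Let $U_j$ be the standard normal distribution function evaluated at $(W_{t_{j+1}}-W_{t_j})/|J_j|^{1/2}$. The successive values of $\eta$ on $J_j$ are given by the vector whose interval contains $U_j$.

The variable $U_j$ is uniform and independent of $\mathcal F_{t_j}\vee\sigma(Y)$. Given this sigma-algebra, the signs are therefore i.i.d. with mean $c_j$. Together with Lemma 2.1 this proves (c), with $s=s_j$ for $t\in J_j$. It also shows that the increments of $Y$ after $t_j$ are independent of $\mathcal F_{t_j}\vee\sigma(\eta^j)$. As $\eta^j$ is $\mathcal F_{t_{j+1}}$-measurable, (a) holds with the usual augmentation of
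$$\mathcal F'_t=\mathcal F_{t_j}\vee\sigma(\eta^j,Y^t)\quad(t_j\le t<t_{j+1}),\qquad\mathcal F'_b=\mathcal F_b.$$

As $\ell\to\infty$, a.s. $\sum_i(\Delta_iY)^2\to|J_j|$ and $\max_i|\Delta_iY|\to0$. By Lindeberg's theorem, the conditional law of $\int_{J_j}\eta\,dY$ tends to the normal law with mean $c_j(Y_{t_{j+1}}-Y_{t_j})$ and variance $(1-c_j^2)|J_j|$. By construction, the integral is the $U_j$-quantile of its conditional law. Hence it converges a.s. to $\tilde B_{t_{j+1}}-\tilde B_{t_j}$.

Finally, $B'$ and $S-S_a$ are Brownian motions, so their largest oscillations over the intervals $J_j$ tend to zero in probability as $n\to\infty$, uniformly in $\ell$. Choosing first $n$ and then $\ell$ large gives (b). $\square$

PROPOSITION 4.3. *For a regular statistic $X$ there is an $\mathbb F^X$-predictable process $H$ with values in $\{-1,1\}$ such that $Y=\int_a^\cdot H\,dS$ is independent of $X_t$ for each $t\in[a,b]$.*

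PROOF. For $\pi\in\mathcal C$ put
$$\Delta(\pi)=\inf_\Psi\mathbb E_\pi[1\wedge\|Y-\Psi(X)\|],$$
where $\Psi$ runs over the Borel maps into $C[a,b]$. Continuous maps give the same infimum, so $\Delta$ is upper semicontinuous. We claim that every $\pi\in\mathcal K$ is a limit of laws $\pi_\varepsilon\in\mathcal K$ with $\Delta(\pi_\varepsilon)\to0$.

*Step 1: Signs and smoothing.* Let $(X,Y)$ have law $\pi$. Given a small $\varepsilon$, take $\delta\le\varepsilon$ from (R2) and then $\eta$ from Lemma 4.2. Apply (R2) to $B'=\eta\cdot Y$, with $\mathcal A=\mathcal F_b$, and adjoin $N$ to $\mathcal F'_a$. Then $(X',Y)$ is a coupling in $\mathbb F'$ with correlation $\eta$, and its law tends to $\pi$ as $\varepsilon\to0$.

For $t>a$ choose $s$ as in Lemma 4.2(c). By (4.3), Lemma 2.1 and (4.1), for $g\ge0$,
$$\begin{aligned}\mathbb E[1_G(1\pm\eta_t)g(X'_t,Y)]&\le\mathbb E\Big[(1\pm\eta_t)\int g(x,Y)R_{s,t}(X_s,dx)\Big]\\&=\int g\,d(\nu_sR_{s,t}\otimes\gamma)\le(1+\varepsilon)\int g\,d(\nu_t\otimes\gamma).\end{aligned}\tag{4.4}$$

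*Step 2: Reading the randomness from the path.* Let $T=(X'|_{[t_1,b]},\eta^1,\dots,\eta^{n-1})$. The increments of $S'$ after $t_j$ are independent of $\mathcal F'_{t_j}$. So the conditional law of $\eta^j$ given $(X'|_{[t_1,b]},\eta^1,\dots,\eta^{j-1})$ involves $X'$ only on $[t_1,t_j]$.

Take a new process $X''$ with law $\nu$. Let $U$ be the conditional distribution function of $S''_a$ given $X''_{t_1}$, evaluated at $S_a''$. By (R1) and the Markov property, $U$ is uniform and independent of $X''|_{[t_1,b]}$. Split $U$ into independent uniform variables, and use them to sample successively from the conditional laws just described. This produces an $\mathbb F^{X''}$-predictable sign process $\eta''$ on $]t_1,b]$ such that $T''=(X''|_{[t_1,b]},\eta'')$ has the law of $T$.

On $[a,t_1]$ let $Y''$ be a Brownian motion independent of $X''$, and afterward let $dY''=\eta''dS''$. Then $(X'',Y'')$ is a coupling, and the value of $\Delta$ at its law is at most $\mathbb E\sup_{t\le t_1}|Y''_t|\le2\sqrt\delta$. The laws of $(X',Y)$ and $(X'',Y'')$ have the same image under
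$$(x,y)\mapsto(x_{\cdot\vee t_1},\ y_{\cdot\vee t_1}-y_{t_1}).$$
As $t_1\to a$, this map tends to the identity in probability, uniformly over laws with marginals $\nu,\gamma$. Thus the law of $(X'',Y'')$ also tends to $\pi$.

*Step 3: Completion.* Write $\chi(T)=\mathbb P[G\mid T]/(1+\varepsilon)$ and put $\xi=\chi(T'')$, so that $\mathbb E\xi\ge1-2\varepsilon$. With this weight, $(X'',Y'')$ satisfies (3.1). Indeed, up to time $t_1$ the two processes are independent and the correlation is zero. For $t>t_1$, integrate $g$ over the independent initial piece of $Y''$ and apply (4.4), noting that the increments $dY=\eta\,dS'$ after $t_1$ are functions of $T$. Proposition 3.1 gives $\pi_\varepsilon\in\mathcal K$ within total variation distance $2\sqrt{2\varepsilon}$ of the law of $(X'',Y'')$. This proves the claim.

*Step 4: Category.* The sets $\{\pi\in\mathcal K:\Delta(\pi)<1/k\}$ are thus open and dense in the nonempty compact metrizable space $\mathcal K$. By Baire's theorem, some balanced coupling has $\Delta=0$. In this coupling $Y$ is a.s. a function of $X$. Since the increments of $S$ after $t$ are independent of $\mathcal F_t$,
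$$Y_t=\mathbb E[Y_t\mid X]=\mathbb E[Y_t\mid\mathcal F^X_t].$$
So $Y$ is an $\mathbb F^X$-martingale, and $Y=\int_a^\cdot H\,dS$ with $H$ predictable in $\mathbb F^X$. Comparing brackets, we may take $|H|=1$. Lemma 2.1 gives the independence. $\square$

Next we join the intervals, working again on Wiener space. Sigma-algebras are understood up to null sets.

PROPOSITION 4.4. *Let $\mathcal G_t\subset\mathcal F^S_t$, $t>0$, be sigma-algebras such that*
$$\widehat{\mathcal G}_t=\mathcal G_t\vee\sigma(S_u-S_t:u\ge t)$$
*decreases in $t$. Suppose that countably many intervals $[a,b]$ with disjoint interiors cover almost all of $]0,\infty[$, and that on each of them $\mathcal G_t=\sigma(X_t)$ for a regular statistic $X$. Then there is a sign rule $H$ such that $H\cdot S$ is independent of $\mathcal G_t$ for each $t$.*

PROOF. Define $H$ by Proposition 4.3 on each $]a,b]$, set $H=1$ elsewhere, and put $Y=H\cdot S$. Fix $t$. Take finitely many of the intervals lying to the left of $t$, cutting one at $t$ if necessary, and list them in increasing order as $[a_i,b_i]$, $i\le n$.

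The process $Y^{(i)}$ of increments of $Y$ on $[a_i,b_i]$ is $\widehat{\mathcal G}_{a_i}$-measurable. It is also $\mathcal F^S_{b_i}$-measurable and independent of $\mathcal G_{b_i}$, hence independent of $\widehat{\mathcal G}_{b_i}$. It follows that $Y^{(1)},\dots,Y^{(n)},\mathcal G_t$ are independent. Exhausting the intervals and using Itô's isometry, we see that $Y^t$ is independent of $\mathcal G_t$. The later increments of $Y$ are independent of $\mathcal F^S_t$. $\square$

To verify (R2) we shall use a consequence of Lusin's theorem. Fix a law on a Polish space and a Borel map $\Psi$ into another Polish space. If $Z$ and $Z'$ both have this law and are sufficiently close in probability, then $\Psi(Z)$ and $\Psi(Z')$ are close in probability, whatever the joint law. Indeed, $\Psi$ is uniformly continuous on a compact set of nearly full measure.

**5. Hiding analytic drifts.** Let $\mathcal D$ be as in Theorem 1.1(ii). Let $\mathcal P$ be the finite-dimensional span of the pairs $(\mu,0)$ and $(0,\mu\mu')$, with $\mu,\mu'\in\mathcal D$. For $(\beta,\alpha)\in\mathcal P$ put
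$$A_t^{\beta,\alpha}=\int_0^t\beta(u,S_u)\,dS_u+\int_0^t\alpha(u,S_u)\,du,\qquad c(\beta,\alpha)=\partial_t\beta+\tfrac12\partial_x^2\beta-\partial_x\alpha.$$
If $c(\beta,\alpha)=0$, the form $\beta\,dx+(\alpha-\frac12\partial_x\beta)\,dt$ has a primitive $F$, and Itô's formula gives $A_t^{\beta,\alpha}=F(t,S_t)-F(0,0)$.

Choose pairs $(\beta_k,\alpha_k)$, $1\le k\le m$, whose images $c_k$ form a basis of $c(\mathcal P)$. Set
$$X=(S,A^{\beta_1,\alpha_1},\dots,A^{\beta_m,\alpha_m}).$$
Then every $A_t^{\beta,\alpha}$, and hence every $L_t^\mu$ with $\mu\in\mathcal D$, is a function of $X_t$. By the growth bound, $X$ is a statistic on every $[a,b]\subset\,]0,\infty[$.

LEMMA 5.1. *The transition laws of $X$ are absolutely continuous. The law of $X_t$ has a density $p(t,x)$, jointly continuous for $t>0$, and a.s. $\inf_{a\le t\le b}p(t,X_t)>0$.*

PROOF. The generator of $(t,X_t)$ is $D_0+\frac12D_1^2$, with the divergence-free fields
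$$D_0=\partial_t+\sum_{k=1}^m(\alpha_k-\tfrac12\partial_x\beta_k)\partial_k,\qquad D_1=\partial_0+\sum_{k=1}^m\beta_k\partial_k.$$
We have $[D_0,D_1]=\sum_kc_k\partial_k$, and further brackets give all the fields $\sum_k(\partial_t^i\partial_x^jc_k)\partial_k$. Since the $c_k$ are analytic and linearly independent, these fields span the last $m$ directions at every point. So $D_0,D_1$ and their brackets span all of space-time. By Hörmander's theorem [8], the forward operator $\frac12D_1^2-D_0$ is then hypoelliptic. This gives smooth transition densities from any starting point.

The transition kernels preserve Lebesgue measure, as one sees by integrating first over the last $m$ coordinates of the starting point. Fix $\theta>0$, a ball $O\subset E$, and times $u_1<\dots<u_n$ in $[a,b]$. Let $F_i$ be the event that $X_b\in O$ and that $i$ is the last index with $p(u_i,X_{u_i})<\theta$. This event depends only on the path from time $u_i$ on, so
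$$\mathbb P[F_i]\le\theta\int\mathbb P_{u_i,x}[F_i]\,dx=\theta\int\mathbb P_{a,x}[F_i]\,dx.$$
The events are disjoint, and summing gives $\mathbb P[\bigcup_iF_i]\le\theta|O|$. By continuity,
$$\mathbb P\Big[\inf_{a\le t\le b}p(t,X_t)<\theta,\ X_b\in O\Big]\le\theta|O|.$$
Let $\theta\to0$, and then let $O$ increase to $E$. $\square$

PROPOSITION 5.2. *The statistic $X$ is regular on every $[a,b]\subset\,]0,\infty[$.*

PROOF. For $t>a$ the pair $(X_a,X_t)$ has a density, which gives (R1).

For (R2) we choose small constants $\theta,r_1,r_0,\delta$ in this order, with $r_0\le r_1$. By Lemma 5.1, the graph of $X$ over $[a,b]$ lies in some compact set $K\subset\{p>0\}$ with probability at least $1-\theta$. If $r_1$ and $\delta$ are small, then
$$p(s,x)\le(1+\theta)p(t,y)\quad\text{for }(s,x)\in K,\ |t-s|\le\delta,\ |y-x|_\infty\le2r_1.\tag{5.1}$$

The element $N$ consists of a uniform point $\zeta$ of the box $Q=[-r_0,r_0]\times[-r_1,r_1]^m$ and an independent uniform variable. We use them for one Metropolis step: accept $X'_a=X_a+\zeta$ with probability $1\wedge\big(p(a,X_a+\zeta)/p(a,X_a)\big)$, and otherwise put $X'_a=X_a$. The density of accepted moves is symmetric in their two endpoints, so $X_a'$ has law $\nu_a$. For small $r_1$, rejection has probability at most $\theta$.

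Let $A$ be a Borel map on paths with $A(S)=(X^k-X^k_a)_{k\ge1}$ a.s. When the move is accepted, $X'_t=X_s+\zeta+e_{s,t}$, where
$$e_{s,t}=\big(S_a+B'_t-S_s,\ \ A_t(S_a+\zeta^0+B')-A_s(S)\big).$$
Let $G$ be the event that the move is accepted, the graph of $X$ lies in $K$, and $e_{s,t}\in\theta Q$ whenever $0\le t-s\le\delta$.

The paths $S$ and $S'$ have the same law, and $\|S-S'\|\le r_0+\delta$ with probability at least $1-\delta$. For small $r_0$ and $\delta$, Lusin's theorem and the continuity of $A(S)$ bound the last $m$ components of all the $e_{s,t}$ by $\theta r_1$ on acceptance, outside an event of probability $\theta$. After decreasing $\delta$, the first component is likewise at most $\theta r_0$, by (4.2) and the continuity of $S$. Thus $\mathbb P[G]\ge1-4\theta$. On $G$ we have $d(X,X')\le2r_1$.

Given $\mathcal A$, the map $\zeta\mapsto\zeta+e_{s,t}$ translates $\zeta^0$ by a constant and the other coordinates by a function of $\zeta^0$. It therefore preserves Lebesgue measure, and (4.3) holds with
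$$R_{s,t}(x,dy)=|Q|^{-1}1_K(s,x)\,1_{(1+\theta)Q}(y-x)\,dy.$$
By (5.1), $\nu_sR_{s,t}\le(1+\theta)^{m+2}\nu_t$. For small $\theta$ and $r_1$ this proves (R2). $\square$

PROOF OF (i) AND (ii) IN THEOREM 1.1. Proposition 4.4 applies to $\mathcal G_t=\sigma(X_t)$ and the intervals $[2^j,2^{j+1}]$, $j\in\mathbb Z$. The resulting process $H\cdot S$ is independent of each $L_t^\mu$. If $\mu$ causes no explosion, then $\mathbb EL^\mu_t=1$, and $H$ hides $\mu$ by (2.1). For the constant drifts we have $m=0$ and $X=S$, which gives (i). $\square$

**6. Hiding deterministic drifts.** Let $V$ be a linear subspace of $L^2_{\rm loc}[0,\infty[$, and put
$$\mathcal G_t=\sigma\Big(\int_0^tf\,dS:f\in V_t\Big).$$
Then $L^f_t$ is $\mathcal G_t$-measurable for $f\in V$, and $\widehat{\mathcal G}_t$ decreases in $t$.

PROPOSITION 6.1. *Suppose that $V$ contains the constants, that (1.3) holds for $[a,b]$, and that the restriction $V_b\to V_a$ is bijective. Then $\mathcal G_t=\sigma(X_t)$ on $[a,b]$ for a regular statistic $X$.*

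PROOF. Take an orthonormal basis $(e_k)$ of $V_a$ with $e_0=a^{-1/2}$, and let $\beta_k\in V_b$ be the extension of $\sqrt a\,e_k$. The extension map is bounded, so (1.3) gives $\int_a^b|\beta|^2du<\infty$, where $|\cdot|$ is the norm of $\ell^2(I)$.

Put $X^k_t=\int_0^t\beta_k\,dS$. Then $X^0=S$, and $\sigma(X_t)=\mathcal G_t$ because the $\beta_k$ span a dense subspace of $V_t$. The process $M_t=X_t-X_a$ is a continuous $\ell^2$-valued martingale, and
$$\nu_t=\mathcal N(0,a\,\mathrm{Id}+C_t),\qquad C_t=\int_a^t\beta\beta^{\top}du.$$

For $t>a$ the restriction $V_t\to V_a$ is injective, since the extension map is bounded. As $1\in V_t$, it follows that $1_{[0,a]}\notin V_t$. So $S_a$ is conditionally Gaussian with positive variance given $X_t$. This is (R1).

For (R2) we choose small constants $\theta,\sigma,\delta$ in this order. Put $\rho=\sqrt{1-\sigma^2}$, let $N$ have law $\nu_a$, and set $X'_a=\rho X_a+\sigma N$. With $M'=\int_a^\cdot\beta\,dB'$ we have
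$$X'_t=\rho X_s+\sigma(N+e_{s,t}),\qquad e_{s,t}=\frac{M'_t-M_s}{\sigma}+\frac{1-\rho}{\sigma}M_s.\tag{6.1}$$
Write $(e,N)=\sum_ke^kN^k$. The series $\sum_kN^k\beta_k$ converges in $L^2([a,b]\times\Omega)$, and its integral against $S$ is a continuous version of $(M_t,N)$. The continuous processes $\big(M,(M,N)\big)$ and $\big(M',(M',N)\big)$ are the same Borel function of $(N,S-S_a)$ and of $(N,B')$, respectively.

We have $(1-\rho)/\sigma\le\sigma$, which controls the second term of $e_{s,t}$. For fixed $\sigma$ and small $\delta$, Lusin's theorem and path continuity control the first. Hence the suprema of $|e_{s,t}|$ and $|(e_{s,t},N)|$ over $0\le t-s\le\delta$ can be made arbitrarily small in probability. By (6.1), so can $d(X,X')$. We obtain an event $G$, of probability at least $1-\varepsilon$, on which $d(X,X')\le\varepsilon$ and
$$(e_{s,t},N)+\tfrac12|e_{s,t}|^2\le a\theta\qquad\text{for }0\le t-s\le\delta.$$

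The vector $e=e_{s,t}$ is $\mathcal A$-measurable. For $g\ge0$, the Cameron–Martin formula gives
$$\mathbb E\big[g(N+e)\exp\big(-(e,N)/a-|e|^2/(2a)\big)\,\big|\,\mathcal A\big]=\mathbb Eg(N).$$
Thus (4.3) holds with $R_{s,t}(x,\cdot)=\exp(\theta)\,\mathrm{law}(\rho x+\sigma N)$.

For positive definite matrices $\Sigma_1\le\Sigma_2$, the density of $\mathcal N(0,\Sigma_1)$ with respect to $\mathcal N(0,\Sigma_2)$ is at most
$$(\det\Sigma_2/\det\Sigma_1)^{1/2}\le\exp\big(\tfrac12\operatorname{tr}\Sigma_1^{-1}(\Sigma_2-\Sigma_1)\big).$$
Applying this to finite-dimensional marginals, we find
$$\nu_sR_{s,t}=\exp(\theta)\,\mathcal N(0,a\,\mathrm{Id}+\rho^2C_s)\le\exp\Big(\theta+\frac{\operatorname{tr}(C_t-\rho^2C_s)}{2a}\Big)\nu_t.$$
The trace is at most $\int_s^t|\beta|^2du+\sigma^2\int_a^b|\beta|^2du$, so (4.1) holds for small $\theta,\sigma,\delta$. $\square$

PROOF OF (ii) IN THEOREM 1.2 AND (iii) IN THEOREM 1.1. Adding the constants to $V$ increases $\kappa_b$ by an integrable function, so we may assume that $V$ contains them. Let $[a',b']\subset O$. For $t\in[a',b']$, let $r_t:V_{b'}\to V_t$ be the restriction. By (1.3), $\mathrm{Id}-r_t^*r_t$ is compact. So $r_t$ has finite-dimensional kernel and closed range. Its range is also dense, so $r_t$ is onto.

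The kernels decrease in $t$, and therefore change only finitely often. If $\ker r_a=\ker r_b$, then $V_b\to V_a$ is bijective. It follows that almost all of $O$ is covered by countably many intervals, with disjoint interiors, to which Proposition 6.1 applies. Proposition 4.4 and (2.1) show that $V$ can be hidden.

If $V$ is finite-dimensional, (1.3) holds because $\int_0^b\kappa_b(s)\,ds\le\dim V$. $\square$

PROOF OF (i) IN THEOREM 1.2. Let $H$ hide $V$, and put $Y=H\cdot S$. The exponentials $L_t^f$, $f\in V$, span a dense subspace of $L^2(\mathcal G_t)$. So (2.1) implies that $Y^t$ is independent of $\mathcal G_t$; this is the argument of Basu's theorem [2].

Fix $0<r<t$, and orthonormal bases $(e_k)$ of $V_t$ and $(g_l)$ of $L^2[r,t]$. By independence, the products
$$F_{kl}=\int_0^te_k\,dS\int_r^tg_l\,dY$$
are orthonormal. For a bounded $\mathcal F^S_r$-measurable $\xi$, Itô's isometry gives
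$$\mathbb E[\xi F_{kl}]=\int_r^te_k(s)g_l(s)\,\mathbb E[\xi H_s]\,ds.$$
Parseval's identity in $l$ and Bessel's inequality yield
$$\int_r^t\mathbb E[\xi H_s]^2\,\kappa_t(s)\,ds\le\mathbb E\xi^2.\tag{6.2}$$

For each rational $r>0$, take a countable set of bounded variables dense in the unit ball of $L^2(\mathcal F^S_r)$. Enumerate the resulting pairs as $(r_j,\xi_j)_{j\ge1}$, and put
$$w(s)=\sum_{j\ge1}2^{-j}1_{\{s>r_j\}}\mathbb E[\xi_jH_s]^2.$$
Then $w\le1$, and (6.2) gives (1.2). For $s>0$, the variable $H_s$ is a nonzero element of $L^2(\bigvee_{r<s}\mathcal F^S_r)$, so $w(s)>0$. $\square$

PROOF OF (iii) IN THEOREM 1.2. Sufficiency is part (ii). For necessity, take $w$ from part (i).

If $V$ is shift-invariant, the shift by $u$ is a contraction $V_b\to V_{b-u}$. Multiplication by $\sqrt w$ has Hilbert–Schmidt norm at most one on $V_{b-u}$. Composing these two maps gives
$$\int_u^bw(s-u)\kappa_b(s)\,ds\le1.$$
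Integration over $u\in\,]0,b[$ shows that $\int_0^b\tilde w\kappa_b\,ds\le b$, where $\tilde w(s)=\int_0^sw(u)\,du$.

If $V$ is dilation-invariant, then $\kappa_b(s)=c\,\kappa_{cb}(cs)$, so $\int_0^bw(cs)\kappa_b(s)\,ds\le1$. Hence $\int_0^b\tilde w\kappa_b\,ds\le1$, where now $\tilde w(s)=\int_1^2w(cs)\,dc$.

In both cases $\tilde w$ is continuous and positive on $]0,\infty[$, which gives (1.3). $\square$

## APPENDIX: EXPONENTIALS AND MONOMIALS

We use the Remez-type inequality of Borwein and Erdélyi [4]. Let $0=\lambda_0<\lambda_1<\cdots$ satisfy $\sum_{i\ge1}1/\lambda_i<\infty$, and let $\ell>0$. There is a constant $C$, depending only on $(\lambda_i)$ and $\ell$, such that
$$\sup_{[0,\varrho]}|P|\le C\sup_A|P|\tag{A.1}$$
for all $P\in\operatorname{span}\{x^{\lambda_i}\}$ and all $A\subset[\varrho,1]$ of measure at least $\ell$.

PROOF OF COROLLARY 1.3. A span of exponentials is shift-invariant and a span of monomials is dilation-invariant, so Theorem 1.2(iii) applies. Finite sets $\Lambda$ are covered by Theorem 1.1(iii).

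Suppose that $V$ contains $t^{\lambda}$ for a sequence $\lambda\to\infty$, or $e^{-\lambda t}$ for a sequence $\lambda\to-\infty$. Normalized in $L^2[0,2]$, these functions tend weakly to zero, while their norms in $L^2[1,2]$ tend to one. The restriction $V_2\to L^2[1,2]$ is then not compact, and (1.3) fails. This settles the monomials, and shows that $\inf\Lambda>-\infty$ is necessary for the exponentials.

Let $V$ now be a span of exponentials satisfying (1.3). Then $V_b\ne L^2[0,b]$, so there is a nonzero $g\perp V_b$. The entire function $z\mapsto\int_0^bg(s)e^{-zs}ds$ is not identically zero, is bounded on $\operatorname{Re}z>\inf\Lambda-1$, and vanishes on $\Lambda$. The Blaschke condition gives $\sum_\Lambda(1+|\lambda|)^{-1}<\infty$.

Conversely, assume the two conditions on $\Lambda$. Multiplying $V$ by a fixed exponential does not affect (1.3), so we may suppose that $\min\Lambda=0$. For $f\in V$, Chebyshev's inequality gives $|f|\le\sqrt{2/a}\,\|f\|_{L^2[0,a]}$ on at least half of $[0,a]$. The image of this set under $s\mapsto e^{-s}$ has measure at least $ae^{-a}/2$. So (A.1), with $\varrho=e^{-a}$, gives
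$$\sup_{s\ge a}|f(s)|\le C_a\|f\|_{L^2[0,a]}.$$
Choosing an orthonormal basis of $V_b$ inside $V$, we conclude that $\kappa_b\le C_a^2$ on $[a,b]$. Hence (1.3) holds. $\square$

## REFERENCES

[1] ALILI, L. and WU, C.-T. (2014). Müntz linear transforms of Brownian motion. *Electron. J. Probab.* **19**. arXiv:1112.4071.

[2] BASU, D. (1955). On statistics independent of a complete sufficient statistic. *Sankhyā* **15** 377–380.

[3] BEIGLBÖCK, M. and LACKER, D. (2018). Denseness of adapted processes among causal couplings. arXiv:1805.03185.

[4] BORWEIN, P. and ERDÉLYI, T. (1997). Generalizations of Müntz's theorem via a Remez-type inequality for Müntz spaces. *J. Amer. Math. Soc.* **10** 327–349.

[5] BURTON, R., KEANE, M. and SERAFIN, J. (2000). Residuality of dynamical morphisms. *Colloq. Math.* **84/85** 307–317.

[6] CONT, R. and LIM, F. R. (2024). Causal transport on path space. arXiv:2412.02948.

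[7] ÉMERY, M. (2005). On certain almost Brownian filtrations. *Ann. Inst. H. Poincaré Probab. Statist.* **41** 285–305.

[8] HÖRMANDER, L. (1967). Hypoelliptic second order differential equations. *Acta Math.* **119** 147–171.

[9] JEULIN, T. and YOR, M. (1990). Filtration des ponts browniens et équations différentielles stochastiques linéaires. In *Séminaire de Probabilités XXIV. Lecture Notes in Math.* **1426** 227–265. Springer, Berlin.

[10] PROKAJ, V., RÁSONYI, M. and SCHACHERMAYER, W. (2011). Hiding a constant drift. *Ann. Inst. H. Poincaré Probab. Statist.* **47** 498–514.

[11] PROKAJ, V. and SCHACHERMAYER, W. (2010). Hiding a constant drift—a strong solution. *Illinois J. Math.* **54** 1463–1480.

[12] RÁSONYI, M., SCHACHERMAYER, W. and WARNUNG, R. (2009). Hiding a drift. *Ann. Probab.* **37** 2459–2479.

[13] TREVISAN, D. (2016). Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. *Electron. J. Probab.* **21**. arXiv:1507.01357.

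[14] VON NEUMANN, J. (1951). Various techniques used in connection with random digits. *Nat. Bur. Standards Appl. Math. Ser.* **12** 36–38.
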